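\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true, citecolor=green!50!black, linkcolor=red!60!black]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for Multiwinner Voting with Candidate Qualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer, Dong, Kreisel, and Utke recently proved that finding a committee that satisfies value-EJR is NP-hard, even with only two candidate qualities encoded in unary. This settled the complexity of extended justified representation for additive utilities and unit costs. We give a shorter proof by a direct reduction from \textsc{Clique}. The voters are the vertices of a graph, and each has a private candidate. If the graph has a clique of the desired size, then in every value-EJR committee the selected private candidates form such a clique. We also derive their $\frac34$-guarantee for the quality of a committee from a single chain of inequalities.
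\end{abstract}

\section{Introduction}

When a panel is appointed or a set of projects is funded, the candidates often differ in merit as well as in who supports them. \citet{BDKU26} model this by attaching a quality score to every candidate of an approval-based multiwinner election. Their axiom \emph{value-EJR} adapts extended justified representation (EJR) to these scores: in every cohesive group, some voter must receive as much summed quality as the group could obtain by filling its share of the seats itself.

Without qualities, an EJR committee can be found in polynomial time \citep{AEH18}. With qualities, a value-EJR committee still always exists, but \citeauthor{BDKU26} show that finding one is NP-hard. Since value-EJR is a special case of EJR for additive utilities \citep{PPS21}, their theorem rules out even pseudo-polynomial algorithms for the latter axiom under unit costs, unless $\mathrm P=\mathrm{NP}$. In this paper, we give a simpler proof of this theorem.

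\subsection{Our Contributions}

In Section~\ref{sec:hardness}, we prove the hardness theorem in its full strength, using only the NP-completeness of \textsc{Clique}. The original proof \citep[Appendix~A]{BDKU26} starts from \textsc{Balanced Biclique} and studies the voters who \emph{lose} their private candidate. In four claims, it shows that enough of these voters correspond to vertices, bounds the intersection of their approval sets from below, and extracts a biclique from this intersection by a pigeonhole argument.

We instead encode the solution in the voters who \emph{keep} their private candidate. For a clique of size $s$, our construction has the property that every other voter approves all but at most $s$ committee members. This one observation shows both that few voters keep their private candidate and that they span many edges, so they are the clique. No approval sets have to be intersected, no solution has to be extracted, and all voters are defined by the same rule.

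In Section~\ref{sec:price}, we turn to the other central result of \citeauthor{BDKU26}: a reciprocally affordable set of candidates can be completed to a committee with $\frac34$ of the optimal quality. Their proof passes to an instance in which the set is disjoint from an optimal committee, applies the AM--HM inequality, and minimizes a quadratic function. Ours replaces these steps by one bound for each candidate.

\subsection{Related Work}

Our reduction builds on two earlier ones. \citet{BRT26} prove that full justified representation, a strengthening of EJR, is strongly NP-hard to satisfy for additive utilities. They use as many seats as voters, give each voter a private candidate, and test whether the committee of all private candidates is returned. For EJR, they obtain hardness conditional on that of a promise version of \textsc{Balanced Biclique}. \citet{BDKU26} make a construction of this kind work unconditionally by replicating candidates, adding filler voters, and choosing a quality slightly above $1/\ell$ for a suitable group size $\ell$. We retain all of these devices, with isolated vertices in the role of the fillers. Pairing each edge with the vertices that are not its endpoints is also a known idea, familiar from the NP-completeness proof for \textsc{Balanced Biclique} \citep{Joh87}. Our contribution is to combine these ingredients so that the committee itself names the solution, and the shorter analysis that results.

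The EJR axiom is due to \citet{ABC17}. For additive utilities, relaxations by one candidate can be satisfied in polynomial time, both for EJR \citep{PPS21} and for full justified representation \citep{NT26}.

\section{Model}

We use the notation of \citet{BDKU26}. An \emph{instance} has a set $V$ of $n$ voters, a set $C$ of $m$ candidates, and a target size $k\in\{1,\dots,m\}$. Voter $v$ approves the candidates in $A_v\subseteq C$, and candidate $c$ has \emph{quality} $h_c\in(0,1]$. A \emph{committee} is a set of $k$ candidates. For $X\subseteq C$, let $h(X)=\sum_{c\in X}h_c$, and let $h(X\mid\ell)$ be the largest value of $h(T)$ over all $T\subseteq X$ with $|T|\le\ell$.

\paragraph{Proportionality.}
For a group $S\subseteq V$, write $C_{\cap S}=\bigcap_{v\in S}A_v$. The group is \emph{$\ell$-cohesive} if $|S|\ge\ell\cdot\frac nk$ and $|C_{\cap S}|\ge\ell$.

\begin{definition}
A committee $W$ satisfies \emph{value-EJR} if, for all $\ell\in\{1,\dots,k\}$, every $\ell$-cohesive group $S$ contains a voter $v$ with $h(A_v\cap W)\ge h(C_{\cap S}\mid\ell)$.
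\end{definition}

\paragraph{Reciprocal Affordability.}
A set $X\subseteq C$ is \emph{reciprocally affordable} if $\sum_{c\in X}1/h_c\le k$. Such a set has at most $k$ members. A \emph{quality-greedy completion} of $X$ is a committee of maximum quality among those containing $X$.

\section{Hardness of Computing Value-EJR Committees}\label{sec:hardness}

\begin{theorem}[\citealp{BDKU26}]\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds a value-EJR committee for every instance. This remains true when every quality is either $1$ or a single rational number $\beta$ that is given in unary.
\end{theorem}

We reduce from \textsc{Clique}, which is NP-complete \citep{Kar72}: given a simple graph $G$ with $N$ vertices and an integer $s$ with $2\le s\le N$, decide whether $G$ has $s$ pairwise adjacent vertices.

\paragraph{Construction.}
Let
\[
B=sN+1,\qquad \ell=B\binom s2,\qquad \beta=\frac{2}{2\ell-1}.
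\]
Then $N<\ell\le N^4$ and $0<\beta<1$, and $\beta$ is chosen so that
\begin{equation}\label{eq:beta}
(\ell-1)\beta<1<\ell\beta .
\end{equation}
Add isolated vertices to $G$ until it has $\ell+s$ vertices, which creates no new clique of size $s$. The voters are the vertices, and $k=n=\ell+s$. The candidates are as follows:
\begin{itemize}[nosep]
\item each vertex $v$ has a \emph{private candidate} $p_v$ of quality $1$, approved only by $v$;
\item each edge has $B$ \emph{copies} of quality $\beta$, approved by everyone except its two endpoints.
\end{itemize}
The instance can be built in polynomial time, with the numerator and denominator of $\beta$ in unary.

Fix any value-EJR committee $W$, and let $K=\{v\in V\mid p_v\in W\}$. The idea is that a clique allows the voters outside it to demand more than their private candidates, while any committee that drops a private candidate reveals a clique.

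\begin{lemma}\label{lem:demand}
If $G$ has a clique of size $s$, then $K\ne V$.
\end{lemma}

\begin{proof}
The $\ell$ voters outside the clique all approve the $\ell$ copies of the edges inside it. As $k=n$, they are $\ell$-cohesive, so one of them has $h(A_v\cap W)\ge\ell\beta>1$. If $K=V$, the private candidates would fill all seats, and every voter would have $h(A_v\cap W)=1$.
\end{proof}

\begin{lemma}\label{lem:clique}
If $K\neq V$, then $K$ is a clique of size $s$.
\end{lemma}

\begin{proof}
Let $v\in V\setminus K$. The group $\{v\}$ is $1$-cohesive and approves $p_v$, so $h(A_v\cap W)\ge1$. Since $p_v\notin W$, by \eqref{eq:beta} voter $v$ approves at least $\ell$ copies in $W$. Thus $W$ contains at least $\ell$ copies, which gives $|K|\le k-\ell=s$, and
\[
|W\setminus A_v|\le k-\ell=s\qquad\text{for every }v\in V\setminus K.
\]
If an edge has an endpoint $v\notin K$, its copies in $W$ lie in $W\setminus A_v$. At most $N$ vertices are endpoints of edges, so $W$ contains at most $sN<B$ copies of such edges in total. All other copies in $W$ belong to edges inside $K$. Writing $e(K)$ for the number of these edges, we get
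\[
B\binom s2=\ell<B\cdot e(K)+B,
\]
and hence $e(K)\ge\binom s2$. A set of at most $s$ vertices spans this many edges only if it is a clique of size $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that a polynomial-time algorithm finds a value-EJR committee on all instances of the restricted form. Run it on the constructed instance, and accept if and only if $K$ is a clique of size $s$. By Lemmas~\ref{lem:demand} and~\ref{lem:clique}, we accept exactly when $G$ has such a clique. Hence $\mathrm P=\mathrm{NP}$.
\end{proof}

Some replication of the edges is needed for Lemma~\ref{lem:clique}, as the following example shows.

\begin{example}
Let $G$ be a cycle on six vertices, let $s=3$, and use $B=1$ instead, so that $\ell=3$, $k=n=6$, and $\beta=\frac25$. The committee of all six edges gives every voter quality $\frac85$. Single voters demand $1$. Larger groups demand at most $\frac45$, since a $3$-cohesive group would leave a triangle outside it. So this committee satisfies value-EJR, although $K=\emptyset$.
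\end{example}

\section{Price of Representation}\label{sec:price}

The reciprocal rules of \citet{BDKU26} select a reciprocally affordable set and then complete it greedily. Their quality guarantee therefore rests on the following theorem.

\begin{theorem}[\citealp{BDKU26}]\label{thm:quality}
Let $W^\star$ be a committee of maximum quality. Every quality-greedy completion $X^+$ of a reciprocally affordable set $X$ has $h(X^+)\ge\frac34h(W^\star)$.
\end{theorem}

\begin{proof}
List the candidates as $c_1,\dots,c_m$ by non-increasing quality, and let $\mu=h(W^\star)/k\le1$ be the average quality of the first $k$. Since $|X|\le k$, there is an $r\in\{0,\dots,k\}$ for which $X\cup\{c_1,\dots,c_r\}$ has exactly $k$ members. This committee has quality at most $h(X^+)$, and it consists of $c_1,\dots,c_r$ and a set $Z\subseteq X$ of $k-r$ other candidates. The candidates $c_{r+1},\dots,c_k$ are the worst $k-r$ among the first $k$, so their qualities sum to at most $(k-r)\mu$. Therefore
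\[
h(W^\star)-h(X^+)\le\sum_{c\in Z}(\mu-h_c)\le\sum_{c\in Z}\frac{\mu^2}{4h_c}\le\frac{\mu^2k}{4}\le\frac{h(W^\star)}{4}.
\]
The second inequality is $(\mu-2h_c)^2\ge0$, the third is reciprocal affordability, and the last uses $\mu\le1$.
\end{proof}

\section{Conclusion}

We gave short proofs of the hardness of value-EJR and of the $\frac34$-guarantee for reciprocally affordable sets. Our reduction also shows that value-EJR remains hard when every candidate is approved either by one voter or by all but two voters.

Two questions are not settled by our argument. First, the quality $\beta$ tends to $0$ as the graph grows, as it does in the original reduction, and it would be interesting to know whether a fixed set of qualities suffices for hardness. Second, \citet{BDKU26} leave open the complexity of finding a committee that satisfies the weaker, reciprocal version of value-EJR.

\end{document}
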